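\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the Phase Transition in the Metric Ramsey Problem\\ for Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large a subset of an arbitrary $n$-point metric space can be embedded with
distortion $\alpha$ into a given normed space? For $\ell_p$, $p<\infty$, the
answer is known to jump from logarithmic to polynomial at $\alpha=2$, regardless
of $p$. We show that every infinite dimensional normed space has such a
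threshold, and that it can lie anywhere in $[1,2]$. Our main result locates it
for the Schatten classes $S_p$, $1\le p\le 4$: the phase transition occurs
exactly at $\alpha=2^{1-|1/p-1/2|}$, and in particular at $\sqrt2$ for the trace
class. For $p>4$ we give estimates which show that the threshold tends to $1$ as
$p\to\infty$. The proof rests on sharp inequalities for distances between
independent random matrices, one of which settles a question of Naor and
Oleszkiewicz.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey theory looks for order inside arbitrary large structures. A subset of a
finite metric space may be regarded as orderly when it has a nearly faithful copy
in a given normed space. This paper is about the way in which the size of such
subsets depends on the normed space.

The \emph{distortion} of an injection $f$ from a metric space $M$ into a normed
space $\X$ is $\|f\|_{\mathrm{Lip}}\|f^{-1}\|_{\mathrm{Lip}}$. Its infimum over
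all $f$ is denoted $c_\X(M)$. The \emph{aspect ratio} of a finite metric space is
the ratio between its largest and smallest nonzero distances.

\begin{definition}[Metric Ramsey function]
$R_\X(\alpha,n)$ is the greatest $m$ for which all $n$-point metric spaces
contain an $m$-point subset $S$ with $c_\X(S)\le\alpha$.
\end{definition}

The problem goes back to Bourgain, Figiel and Milman, who were looking for a
nonlinear version of Dvoretzky's theorem~\cite{dvo}.

\begin{theorem}[\cite{bfm}]\label{thm:bfm}
If $\alpha>1$ then $R_{\ell_2}(\alpha,n)\ge c(\alpha)\log n$, where
$c(\alpha)>0$.
\end{theorem}

Bartal, Linial, Mendel and Naor discovered a phase transition at $\alpha=2$, first
for $\ell_2$~\cite{blmn} and then for $\ell_p$ with $1\le p<2$~\cite{low}. For
$p>2$ they proved a logarithmic upper bound when $\alpha<2^{2/p}$, and Charikar
and Karagiozova~\cite{ck} extended it to all $\alpha<2$.

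\begin{theorem}[\cite{blmn,low,ck}]\label{thm:known}
Let $1\le p<\infty$.
\begin{enumerate}
\item If $1<\alpha<2$ then $R_{\ell_p}(\alpha,n)=\Theta(\log n)$.
\item If $\alpha>2$ then there is $\theta=\theta(\alpha)>0$ such that every
$n$-point metric space $(M,d)$ has a subset of size at least $n^\theta$ which
carries an ultrametric $u$ with $d\le u\le\alpha d$. Consequently
$R_{\ell_p}(\alpha,n)\ge n^\theta$.
\end{enumerate}
\end{theorem}

A short proof of the second part appears in~\cite{nt}. The subsets found there
are close to ultrametrics, so they make no use of the geometry of the target. It
is pointed out in~\cite{low} that polynomial subsets at a distortion below $2$
would call for a different method, one that tells targets apart. By
Theorem~\ref{thm:known} there is no such method for the spaces $\ell_p$. We show
that there is one for their noncommutative counterparts, and for $p\le4$ we find
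exactly how far it can go.

Recall that the \emph{Schatten class} $S_p$ consists of the compact operators $A$
on complex Hilbert space for which $\|A\|_p=(\tr(A^*A)^{p/2})^{1/p}$ is finite.
Its diagonal is $\ell_p$, and $S_1$ is the trace class. Our main result is the
following.

\begin{theorem}\label{thm:main}
For every $1\le p<\infty$ there is a number $\alpha_p$ such that:
\begin{enumerate}
\item If $1<\alpha<\alpha_p$ then $R_{S_p}(\alpha,n)=\Theta(\log n)$.
\item If $\alpha>\alpha_p$ then $R_{S_p}(\alpha,n)\ge n^{c}$, where
$c=c(p,\alpha)>0$.
\end{enumerate}
Its value is
\[
\alpha_p=2^{\,1-\left|\frac1p-\frac12\right|}\qquad\text{for }1\le p\le4 .
\]
For $p>4$ we have
$2^{2/p}\le\alpha_p\le\min\{2^{1/2+1/p},\,1+C(\log p)/p\}$, where $C$ is an
absolute constant.
\end{theorem}

Thus Hilbert space is the only Schatten class whose phase transition is at $2$.
For instance, at distortion $3/2$ there are $n$-point metric spaces in which only
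$O(\log n)$ points can be embedded in $\ell_1$, whereas every $n$-point metric
space has $n^c$ points that can be embedded in $S_1$. The formula for $\alpha_p$
fails for large $p$, since $\alpha_p\to1$. We do not know the exact value of
$\alpha_p$ for $p>4$, and we do not treat the critical case $\alpha=\alpha_p$.

The embeddings come from the fact that a family of matrices can commute or
anticommute according to an arbitrary graph. The harder task is to prove that
nothing does better. The arguments of~\cite{low} use negative type, which is not
available in $S_p$, and interpolation, which in $S_p$ gives a weaker bound and
says nothing at $p=1$. We replace them by a determinant inequality and a change of
density. For $p\le2$ the outcome is the following inequality.

\begin{theorem}\label{thm:ineq}
Let $1\le p\le2$, and let $X,X',Y,Y'$ be independent $S_p$-valued random
variables with finite $p$-th moments, where $X'$ is a copy of $X$ and $Y'$ is a
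copy of $Y$. Then
\[
\E\|X-X'\|_p^p+\E\|Y-Y'\|_p^p\le 2^{2-p/2}\,\E\|X-Y\|_p^p ,
\]
and the constant cannot be improved.
\end{theorem}

Naor and Oleszkiewicz~\cite{no} studied inequalities of this form in general
Banach spaces. Using a Clifford algebra construction from~\cite{brs}, they showed
that for $S_1$ the constant is at least $2\sqrt2$, and they asked whether the
trivial constant $4$ can be lowered. Theorem~\ref{thm:ineq} shows that $2\sqrt2$
is the truth. It also yields the distortion of complete bipartite graphs:
\[
c_{S_p}(K_{n,n})=2^{3/2-1/p}-O(1/n),\qquad 1\le p\le2 .
\]

\medskip
The existence of $\alpha_p$ is an instance of a general fact, with which we
begin.

\begin{definition}[Threshold]
For an infinite dimensional normed space $\X$, let $\alpha(\X)$ be the supremum
of $c_\X(M)$ over all finite metric spaces $M$ of aspect ratio at most $2$.
\end{definition}

\begin{theorem}\label{thm:general}
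Let $\X$ be an infinite dimensional normed space. Then $1\le\alpha(\X)\le2$. If
$1<\alpha<\alpha(\X)$ then $R_\X(\alpha,n)=\Theta(\log n)$, and if
$\alpha>\alpha(\X)$ then $R_\X(\alpha,n)\ge n^c$ for some $c=c(\X,\alpha)>0$.
\end{theorem}

Every number in $[1,2]$ is the threshold of some space isomorphic to $\ell_2$
(Proposition~\ref{prop:all}), so the location of the phase transition is a matter
of isometric geometry.

\section{The Threshold of a Normed Space}\label{sec:general}

In this section we prove Theorem~\ref{thm:general} by adapting existing tools.
The first lemma is the random construction of~\cite{bfm,low}, with more than two
distances.

\begin{lemma}\label{lem:random}
Let $M_0$ be a finite metric space with nonzero distances in $[1,2]$. There is a
constant $C$ such that for every $n\ge2$ there is an $n$-point metric space in
which every set of at least $C\log n$ points contains an isometric copy of $M_0$.
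\end{lemma}
\begin{proof}
Let $k=|M_0|\ge2$. Choose the distances between $n$ points independently and
uniformly from the set of nonzero distances of $M_0$. The result is always a
metric. A given $k$-set is isometric to $M_0$ with probability at least some
$\rho=\rho(k)>0$. Inside a set of $s\ge k$ points take a maximal family of
$k$-sets, no two of which share a pair. It has at least
$\binom sk/\bigl(\binom k2\binom{s-2}{k-2}\bigr)\ge s^2/k^4$ members, and these
carry independent metrics. So the expected number of $s$-sets without a copy of
$M_0$ is at most $n^se^{-\rho s^2/k^4}$, which is less than $1$ when
$s\ge C\log n$.
\end{proof}

The second lemma separates the scales of an ultrametric, as in~\cite{bbm}.

\begin{lemma}\label{lem:sparse}
Let $U$ be a finite ultrametric space whose nonzero distances are integer powers
of some $b>1$, and let $h\ge1$ be an integer. Then $U$ has a subset of size at
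least $|U|^{1/h}$ in which all the exponents are congruent modulo $h$.
\end{lemma}
\begin{proof}
Let $f_j(U)$ be the largest size of a subset in which all the exponents are
congruent to $j$. We show by induction that $\prod_{j=1}^hf_j(U)\ge|U|$. If
$|U|>1$, partition $U$ into sets $U_i$ of smaller diameter whose mutual distances
equal the diameter of $U$, and let $j_0$ be the residue of that diameter. Then
$f_{j_0}(U)\ge\sum_if_{j_0}(U_i)$, and $f_j(U)\ge\max_if_j(U_i)$ for every $j$.
Hence $\prod_jf_j(U)\ge\sum_i\prod_jf_j(U_i)\ge|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Dvoretzky's theorem $c_\X(M)\le c_{\ell_2}(M)$ for every finite $M$. Comparing
with an equilateral space gives $\alpha(\X)\le2$, and Theorem~\ref{thm:bfm} gives
$R_\X(\alpha,n)=\Omega(\log n)$ for $\alpha>1$. If $\alpha<\alpha(\X)$, apply
Lemma~\ref{lem:random} to a space $M_0$ with $c_\X(M_0)>\alpha$ to get
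$R_\X(\alpha,n)=O(\log n)$.

Suppose now that $\alpha>\alpha(\X)$. Fix $0<\delta\le1/4$ and put
\[
D=(2+\delta)(1+\delta)\le3,\qquad \beta=(\alpha(\X)+\delta)\frac D2\le4,\qquad
K=\frac{36}{\delta}.
\]
Given an $n$-point space $(M,d)$, apply Theorem~\ref{thm:known} with distortion
$2+\delta$, round the ultrametric up to powers of $1+\delta$, and apply
Lemma~\ref{lem:sparse}. We obtain $S\subseteq M$ with $|S|\ge n^{c(\delta)}$ and
an ultrametric $u$ on $S$ such that $d\le u\le Dd$ and distinct nonzero values of
$u$ differ by a factor of at least $K$. We claim that every such $S$ admits a map
$f:S\to\X$ with
\begin{equation}\label{eq:glue}
(1-\delta)d(x,y)\le\|f(x)-f(y)\|\le(1+\delta)\beta\,d(x,y).
\end{equation}
This suffices, because $\beta(1+\delta)/(1-\delta)\to\alpha(\X)$ as $\delta\to0$.

We argue by induction on $|S|$, composing embeddings as in~\cite{blmn}. Let
$\Delta>0$ be the $u$-diameter of $S$. Partition $S$ into sets $S_i$ of
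$u$-diameter at most $\Delta/K$ and mutual $u$-distance $\Delta$, and pick
$s_i\in S_i$. On the points $s_i$, raising all nonzero distances to at least
$\Delta/2$ changes $d$ by a factor of at most $D/2$, and gives aspect ratio at
most $2$. So there are $g_i\in\X$ with
$d(s_i,s_j)\le\|g_i-g_j\|\le\beta d(s_i,s_j)$. Let $f_i$ satisfy~\eqref{eq:glue}
on $S_i$, and define $f(x)=g_i+f_i(x)-f_i(s_i)$ for $x\in S_i$.

If $x\in S_i$ and $y\in S_j$ with $i\ne j$, then $d(x,s_i)$ and $d(y,s_j)$ are at
most $3d(x,y)/K$. Hence $d(s_i,s_j)$ is within $6d(x,y)/K$ of $d(x,y)$, and
$\|f(x)-f(y)\|$ is within $30d(x,y)/K$ of $\|g_i-g_j\|$. This
gives~\eqref{eq:glue}.
\end{proof}

We close the section by showing that there is no further restriction on the
threshold.

\begin{proposition}\label{prop:all}
For every $1\le\gamma\le2$ there is a space $\X$ isomorphic to $\ell_2$ with
$\alpha(\X)=2/\gamma$.
\end{proposition}
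\begin{proof}
Given rational numbers $\rho_{ij}\in[1,\gamma]$, $1\le i<j\le m$, norm $\R^m$ by
\[
\|z\|=\max\Bigl\{\|z\|_2,\ \max_{i<j}\frac{\rho_{ij}}{\sqrt2}|z_i-z_j|\Bigr\}.
\]
Then $\|z\|_2\le\|z\|\le\gamma\|z\|_2$ and $\|e_i-e_j\|=\sqrt2\rho_{ij}$. Let $\X$
be the $\ell_2$-sum of all these spaces. Every finite metric of aspect ratio at
most $\gamma$ has $c_\X=1$, so $\alpha(\X)\le2/\gamma$. On the other hand $\X$ is
$\gamma$-isomorphic to $\ell_2$, and $\alpha(\ell_2)=2$ by
Theorems~\ref{thm:known} and~\ref{thm:general}.
\end{proof}

\section{A Lower Bound For $\alpha<2$}\label{sec:lower}

Here we construct the embeddings into $S_p$. The matrices are the mixed spin
systems of Speicher and Biane~\cite{speicher,biane}, together with their analogs
of higher order. Anticommuting matrices were used for a similar purpose
in~\cite{brs,no}.

\begin{proposition}\label{prop:embed}
For $1\le p<\infty$, every finite metric space of aspect ratio at most
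$2^{|1/p-1/2|}$ embeds isometrically in $S_p$, and
$\alpha(S_p)\le2^{1-|1/p-1/2|}$. Moreover, $\alpha(S_p)\le1+C(\log p)/p$ for
$p\ge4$.
\end{proposition}
\begin{proof}
Fix an integer $k\ge2$ and let $\omega=e^{2\pi i/k}$. Let $U$ and $V$ act on
$\C^k$ by $Ue_j=\omega^je_j$ and $Ve_j=e_{j+1}$, with indices modulo $k$. Given a
graph $G$ on $\{1,\dots,n\}$, define unitaries on $(\C^k)^{\otimes n}$ by
\[
U_v=V^{(v)}\prod_{w<v,\ w\sim v}U^{(w)},
\]
where a superscript indicates the tensor factor on which the matrix acts. Then
$U_v^k=I$. Let $x_v^G$ be the spectral projection of $U_v$ for the eigenvalue $1$,
minus that for the eigenvalue $\omega$.

Take $v<w$. If they are not adjacent then $U_v$ and $U_w$ commute, and their $k^2$
joint eigenspaces have equal dimensions, since $\tr U_v^rU_w^s=0$ unless $k$
divides $r$ and $s$. If they are adjacent then $U_wU_v=\omega U_vU_w$, so the pair
$(U_w,U_v)$ is unitarily equivalent to a direct sum of copies of $(U,V)$. It
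follows that there are numbers $a,b$, depending only on $k$ and $p$, such that
\[
k^{-n/p}\|x_v^G-x_w^G\|_p=\begin{cases}a&\text{if }v\sim w,\\ b&\text{otherwise.}\end{cases}
\]

Given any numbers $\rho_{vw}$ between $a$ and $b$, let $G$ be a random graph with
independent edges, where the probability $\pi_{vw}$ of the edge $vw$ solves
$\pi_{vw}a^p+(1-\pi_{vw})b^p=\rho_{vw}^p$. The block diagonal matrices
\[
f(v)=k^{-n/p}\bigoplus_G\Pr(G)^{1/p}\,x_v^G
\]
satisfy $\|f(v)-f(w)\|_p=\rho_{vw}$. So with $\gamma=\max\{a/b,b/a\}$, every
finite metric of aspect ratio at most $\gamma$ embeds isometrically in $S_p$.
Replacing a metric $d$ with nonzero values in $[1,2]$ by $\min\{d,\gamma\}$, we
get $\alpha(S_p)\le\max\{1,2/\gamma\}$.

For $k=2$ we have $x_v^G=U_v$. In the adjacent case $(U_v-U_w)^2=2I$, so
$a=\sqrt2$. In the other case $|U_v-U_w|$ equals $2$ on half of the space and $0$
on the rest, so $b=2^{1-1/p}$. Thus $\gamma=2^{|1/p-1/2|}$.

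For general $k$, in the commuting case $|x_v^G-x_w^G|$ equals $2$ on a fraction
$2/k^2$ of the space, so $b\ge2k^{-2/p}$. In the adjacent case each block of
$x_v^G-x_w^G$ has the form $TJT^*$, where $J$ is a diagonal matrix of signs and
the columns of $T$ are two unit eigenvectors of $U$ and two of $V$. An eigenvector
of $U$ and an eigenvector of $V$ have inner product of modulus $k^{-1/2}$, so
$a\le\|T^*T\|_\infty\le1+2k^{-1/2}$. Taking $k=\lceil p^2\rceil$ gives
$2a/b\le1+C(\log p)/p$.
\end{proof}

\section{An Upper Bound For $1\le p\le4$}\label{sec:upper}

In this section we show that Proposition~\ref{prop:embed} is optimal for
$p\le4$. For $p\le2$ the hard spaces are the complete bipartite graphs
$K_{n,n}$ with their path metric, as in~\cite{low}. For $p>2$ we use the space
$H_t$ whose points are the elements of $\{1,\dots,t^2\}^t$, with two distinct
points at distance $1$ if they agree in some coordinate, and at distance $2$
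otherwise.

\begin{proposition}\label{prop:hard}
For $1\le p\le2$ and $n\ge2$,
\[
2^{3/2-1/p}\Bigl(1-\frac1n\Bigr)^{1/p}\le c_{S_p}(K_{n,n})\le2^{3/2-1/p}.
\]
For $2<p\le4$,
\[
\lim_{t\to\infty}c_{S_p}(H_t)=2^{1/2+1/p}.
\]
\end{proposition}

We first derive the main theorem from this. Here and below we use the standard
fact that the spaces $L_r(S_r)$, $1\le r\le\infty$, of random matrices of a given
size on a finite probability space form a complex interpolation
scale~\cite{bl,px}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha_p=\alpha(S_p)$ and apply Theorem~\ref{thm:general}. The upper bounds
on $\alpha_p$ are Proposition~\ref{prop:embed}, and for $p\le4$
Proposition~\ref{prop:hard} gives the matching lower bound.

For $p>4$ we repeat the interpolation argument of~\cite{low}. Send a function
$W(\xi,\eta)$ of two independent variables to the pair of functions
$\E_\eta[W(\xi,\eta)-W(\xi',\eta)]$ and $\E_\xi[W(\xi,\eta)-W(\xi,\eta')]$. This
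linear map has norm at most $\sqrt2$ for $r=2$ and at most $2$ for $r=\infty$.
Applying it to $W=X-Y$ and interpolating gives
\[
\E\|X-X'\|_p^p+\E\|Y-Y'\|_p^p\le2^{p-1}\E\|X-Y\|_p^p .
\]
With $X$ and $Y$ uniform on the two sides of an embedded $K_{n,n}$, and
$n\to\infty$, we get $\alpha_p\ge2^{2/p}$.
\end{proof}

The proof of Proposition~\ref{prop:hard} takes several steps. Finite matrices are
dense in $S_p$, and
$A\mapsto2^{-1/p}\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ is
a real linear isometry. We may therefore assume from now on that $X$ and $Y$ are
independent random Hermitian $N\times N$ matrices taking finitely many values.
Primes denote independent copies, and scalars are identified with multiples of
the identity.

Put $\lambda=2^{p/2-1}$. For an arbitrary complex matrix $\mu$ and a positive
definite matrix $Z$, define
\[
A=X-\mu,\qquad R=(AA^*+Z)^{1/2},\qquad
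\Phi_X(\mu,Z)=2\,\E\tr R^p-2\lambda\tr Z^{p/2}.
\]
Note that $\tr R^p=\|(A,Z^{1/2})\|_p^p$, where $(A,Z^{1/2})$ is an $N\times2N$
matrix. The point of $\Phi_X$ is that it involves one sample of $X$ at a time, so
it cannot see whether two samples commute. We will show that nevertheless, for
the best choice of $\mu$ and $Z$, it determines $\E\|X-X'\|_p^p$ up to the factor
$\lambda$. The first estimate is the one that is tight for anticommuting
matrices.

\begin{lemma}\label{lem:det}
For all $\mu$, $Z$ and all $v>0$,
\[
\E\log\det\bigl(v+(X-X')^2\bigr)\le2\,\E\log\det(v+R^2)-\log\det(v+2Z).
\]
\end{lemma}
\begin{proof}
Let $\gamma_0,\dots,\gamma_k$ be pairwise anticommuting Hermitian unitaries, of
size $d$ say; the complete graph in Section~\ref{sec:lower} provides them. Let $J$
be uniform on $\{1,\dots,k\}$ and independent of $X$. Put $Q=Z+v/2$ and
\[
W=(Q^{-1/2}\otimes I)\bigl(A\otimes\gamma_0+\sqrt{v/2}\;I\otimes\gamma_J\bigr).
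\]
This is a random matrix of size $m=Nd$. Let $W'$ be defined in the same way from
$(X',J')$. When $J\ne J'$, the Hermitian matrix
$(X-X')\otimes\gamma_0+\sqrt{v/2}\,I\otimes(\gamma_J-\gamma_{J'})$ has square
$(v+(X-X')^2)\otimes I$. Hence in this case
\begin{equation}\label{eq:det1}
|\det(W-W')|^2=\Bigl(\frac{\det(v+(X-X')^2)}{\det Q}\Bigr)^{d}.
\end{equation}
Next, multiplying $I+WW^*$ on both sides by $Q^{1/2}\otimes I$ gives
\[
(v+R^2)\otimes I+\sqrt{v/2}\,(A-A^*)\otimes\gamma_0\gamma_J .
\]
Conjugation by $I\otimes\gamma_0$ changes the sign of the second term, so by
concavity of $\log\det$,
\begin{equation}\label{eq:det2}
\det(I+W^*W)=\det(I+WW^*)\le\Bigl(\frac{\det(v+R^2)}{\det Q}\Bigr)^{d}.
\end{equation}

Let $P$ be the orthogonal projection of $\C^{2m}$ onto the graph of $W$, and let
$P'$ correspond to $W'$. The columns of
\[
\begin{pmatrix}I\\W'\end{pmatrix}(I+W'^*W')^{-1/2}
\qquad\text{and}\qquad
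\begin{pmatrix}-W^*\\I\end{pmatrix}(I+WW^*)^{-1/2}
\]
are orthonormal bases for the ranges of $P'$ and $I-P$. So the matrix
\[
T=(I+WW^*)^{-1/2}(W'-W)(I+W'^*W')^{-1/2}
\]
satisfies $\|T\|_2^2=\tr(I-P)P'$. By independence,
\[
\E\|T\|_2^2=\tr\bigl(\E P-(\E P)^2\bigr)\le\frac{2m}4 .
\]
Conditioning on $J\ne J'$ increases this expectation by a factor of at most
$k/(k-1)$. The arithmetic-geometric mean inequality and Jensen's inequality now
give
\[
\E\bigl[\log|\det T|^2\bigm|J\ne J'\bigr]\le m\log\frac{k}{2(k-1)} .
\]
Substitute~\eqref{eq:det1} and~\eqref{eq:det2}, divide by $d$, and let
$k\to\infty$. We obtain
\[
\E\log\det(v+(X-X')^2)-2\,\E\log\det(v+R^2)+\log\det Q\le-N\log2 ,
\]
which is the assertion because $2Q=v+2Z$.
\end{proof}

\begin{corollary}\label{cor:anti}
If $1\le p<2$ then $\E\|X-X'\|_p^p\le\Phi_X(\mu,Z)$ for all $\mu$ and $Z$. If
$2<p\le4$ then $\E\|X-X'\|_p^p\ge\Phi_X(\E X,Z)$ for all $Z$.
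\end{corollary}
\begin{proof}
Subtracting $N\log v$ from both sides of Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:log}
\E\tr\log\Bigl(1+\frac{(X-X')^2}v\Bigr)\le
2\,\E\tr\log\Bigl(1+\frac{R^2}v\Bigr)-\tr\log\Bigl(1+\frac{2Z}v\Bigr).
\end{equation}
For $p<2$ and $y\ge0$, the integral $\int_0^\infty\log(1+y/v)v^{p/2-1}dv$ is a
positive constant times $y^{p/2}$. Since $\tr(2Z)^{p/2}=2\lambda\tr Z^{p/2}$, the
first claim follows by integrating~\eqref{eq:log}.

When $\mu=\E X$ we also have $\E\tr(X-X')^2=2\,\E\tr R^2-\tr2Z$. Divide this
identity by $v$ and subtract~\eqref{eq:log}. For $2<p<4$ the integral
$\int_0^\infty(y/v-\log(1+y/v))v^{p/2-1}dv$ is a positive constant times
$y^{p/2}$, and the second claim follows. The case $p=4$ holds by continuity.
\end{proof}

For the opposite estimate we choose $\mu$ and $Z$ by a variational principle, in
the spirit of Lewis' change of density~\cite{lewis}.

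\begin{lemma}\label{lem:position}
Let $1<p<\infty$, $p\ne2$, and let $\epsilon\ne0$ have the sign of $2-p$. There
are a positive definite $Z$ and a minimizer $\mu$ of $\Phi_X(\cdot,Z)$ such that
\begin{equation}\label{eq:position}
\E[R^{p-2}A]=0,\qquad \E R^{p-2}=\lambda Z^{p/2-1}+\epsilon Z^{-1},
\end{equation}
and
\begin{equation}\label{eq:value}
\Phi_X(\mu,Z)=2\,\E\tr(A^*R^{p-2}A)+2\epsilon N .
\end{equation}
\end{lemma}
\begin{proof}
The function $F(\mu,Z)=\Phi_X(\mu,Z)-p\epsilon\log\det Z$ is smooth, and the
equations~\eqref{eq:position} say that its gradients in $\mu$ and in $Z$ vanish.
They imply~\eqref{eq:value}, since $\tr R^p=\tr R^{p-2}(AA^*+Z)$.

If $p<2$ then $\lambda<1$. As $\tr R^p$ dominates both $\tr Z^{p/2}$ and
$\|A\|_p^p$, we have
$\Phi_X\ge(1-\lambda)(\tr Z^{p/2}+\E\|A\|_p^p)$. So $F$ tends to $+\infty$ when
$(\mu,Z)$ leaves every compact subset of its domain, and we take a point where
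$F$ is minimal.

If $p>2$ then $\lambda>1$. For each $Z$ the function $F(\cdot,Z)$ is coercive,
and it is strictly convex because the norm of $S_p$ is. Its minimizer $\mu(Z)$ is
therefore unique, and by Danskin's theorem~\cite{danskin} the function
$\phi(Z)=F(\mu(Z),Z)$ is differentiable with gradient $\nabla_ZF(\mu(Z),Z)$. Also
\[
\phi(Z)\le F(0,Z)\le2\bigl(\max\|X\|_p+\|Z^{1/2}\|_p\bigr)^p
-2\lambda\|Z^{1/2}\|_p^p+p|\epsilon|\log\det Z .
\]
The right side tends to $-\infty$ when $Z$ leaves every compact set of positive
definite matrices. We take a point $Z$ where $\phi$ is maximal, and $\mu=\mu(Z)$.
\end{proof}

The next estimate is the one that is tight for commuting matrices.

\begin{lemma}\label{lem:comm}
If $1<p<2$ then
\[
\inf_{\mu,Z}\Phi_X(\mu,Z)+\inf_{\mu,Z}\Phi_Y(\mu,Z)\le\frac2\lambda\,\E\|X-Y\|_p^p .
\]
If $2<p<\infty$ then
\[
\E\|X-X'\|_p^p\le\lambda\sup_Z\Phi_X(\E X,Z).
\]
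\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:position} to $X$ and to $Y$, and mark the resulting objects
by the indices $1$ and $2$. When $p>2$ we take $Y=X'$ and use the same pair
$(\mu,Z)$ for both. Put
\[
\zeta_j=Z_j^{1/2},\qquad K_j=\E R_j^{p-2},\qquad
\Sigma_j=\E[A_j^*R_j^{p-2}A_j],\qquad \tau=\tr\Sigma_1+\tr\Sigma_2 .
\]
Let $D_j=\lambda\zeta_j^{p-2}K_j^{-1}$ if $p<2$, and $D_j=I$ if $p>2$.
By~\eqref{eq:position} the matrices $\zeta_j,K_j,D_j$ commute, and in both cases
\begin{equation}\label{eq:D}
0\le D_j\le I,\qquad \zeta_j^{2-p}D_j^2K_j\le\lambda I .
\end{equation}
Consider the random matrix
\[
C(z)=R_1^{z-1}\bigl(A_1\zeta_2^{1-z}D_2-D_1\zeta_1^{1-z}A_2^*\bigr)R_2^{z-1},
\]
which is a bounded analytic function on the strip
$0\le\operatorname{Re}z\le p/2$.

On the left edge of the strip,
\[
C(it)=R_1^{it}\cdot R_1^{-1}\begin{pmatrix}A_1&\zeta_1\end{pmatrix}\cdot
\begin{pmatrix}\zeta_2^{-it}D_2&0\\0&-\zeta_1^{-it}D_1\end{pmatrix}\cdot
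\begin{pmatrix}\zeta_2\\A_2^*\end{pmatrix}R_2^{-1}\cdot R_2^{it}.
\]
Each of the five factors is a contraction, so $\|C(it)\|_\infty\le1$.

On the right edge, $\|C(z)\|_2^2=\tr(R_1^{p-2}GR_2^{p-2}G^*)$, where $G$ is the
middle factor in the definition of $C(z)$. Expand $G$ and use the independence of
$X$ and $Y$. The two mixed terms vanish in expectation because
$\E[R_1^{p-2}A_1]=0$. What remains is, by~\eqref{eq:D},
\[
\E\|C(z)\|_2^2=\tr\bigl(\Sigma_1\,\zeta_2^{2-p}D_2^2K_2\bigr)
+\tr\bigl(\Sigma_2\,\zeta_1^{2-p}D_1^2K_1\bigr)\le\lambda\tau .
\]
Interpolation between the two edges gives
\begin{equation}\label{eq:three}
\E\|C(s)\|_{p/s}^{p/s}\le\lambda\tau\qquad\text{for }0<s\le p/2 .
\end{equation}

Suppose that $p>2$, and take $s=1$. We have $C(1)=X-X'+\mu^*-\mu$, whose Hermitian
part is $X-X'$. By~\eqref{eq:three},~\eqref{eq:value} and the minimality of $\mu$,
\[
\E\|X-X'\|_p^p\le\lambda\tau=\lambda\Phi_X(\mu,Z)+2\lambda|\epsilon|N
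\le\lambda\Phi_X(\E X,Z)+2\lambda|\epsilon|N .
\]
Now let $\epsilon\to0$.

Suppose that $p<2$, and take $s=p-1$, so that $p/s$ is the conjugate exponent
$q$. Write $C=C(p-1)$. By~\eqref{eq:position} and the choice of $D_j$, averaging
over one of the two variables gives
\[
\E_YC=\lambda R_1^{p-2}A_1,\qquad \E_XC=-\lambda A_2^*R_2^{p-2}.
\]
In particular $\E C=0$. Since $X-Y$ differs from $A_1-A_2^*$ by a constant,
\[
\E\tr C^*(X-Y)=\E\tr C^*(A_1-A_2^*)=\lambda\tau .
\]
H\"older's inequality and~\eqref{eq:three} yield
$\lambda\tau\le(\lambda\tau)^{1/q}(\E\|X-Y\|_p^p)^{1/p}$, that is,
$\lambda\tau\le\E\|X-Y\|_p^p$. By~\eqref{eq:value},
$\Phi_X(\mu_1,Z_1)+\Phi_Y(\mu_2,Z_2)=2\tau+4\epsilon N$, and again we let
$\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By approximation it suffices to treat finitely valued Hermitian matrices. For
$1<p<2$, combine Corollary~\ref{cor:anti} with Lemma~\ref{lem:comm}, and note that
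$2/\lambda=2^{2-p/2}$. The cases $p=1$ and $p=2$ follow by continuity in $p$.

For sharpness, use Proposition~\ref{prop:embed} to embed two $n$-point sets with
distance $2^{1/p-1/2}$ inside each set and distance $1$ between them. Let $X$ and
$Y$ be uniform on the two sets. The ratio of the left side to $\E\|X-Y\|_p^p$ is
then $2^{2-p/2}(1-1/n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The upper bounds follow from Proposition~\ref{prop:embed}. For the lower bounds
let $f$ map the space in question to Hermitian matrices, with
$d(x,y)\le\|f(x)-f(y)\|_p\le Ld(x,y)$.

If $p\le2$, let $X$ and $Y$ be the images of uniform points on the two sides of
$K_{n,n}$. Theorem~\ref{thm:ineq} gives $2\cdot2^p(1-1/n)\le2^{2-p/2}L^p$, as
required.

Let $2<p\le4$ and $t>2$. We may assume that $L\le2$. Let $X=f(\xi)$, where
$\xi=(\xi_1,\dots,\xi_t)$ is uniform on $H_t$, and translate $f$ so that $\E X=0$.
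Then $\|X\|_p\le4$ always. Two independent points of $H_t$ agree in some
coordinate with probability at most $1/t$, so $\E\|X-X'\|_p^p\ge2^p(1-1/t)$. By
Lemma~\ref{lem:comm} there is a positive definite $\zeta$ such that
\begin{equation}\label{eq:far}
2\,\E\|(X,\zeta)\|_p^p-2\lambda\|\zeta\|_p^p\ge\frac{2^p}{\lambda}\Bigl(1-\frac2t\Bigr).
\end{equation}
The left side is thus positive, whence
$\lambda^{1/p}\|\zeta\|_p\le4+\|\zeta\|_p$. As $\lambda>1$, this bounds
$\|\zeta\|_p$ in terms of $p$ alone.

Put $M_i=\E[X\mid\xi_i]$. The linear map
$W\mapsto(\E[W\mid\xi_i]-\E W)_{i=1}^t$ from $L_r(S_r)$ to $\ell_r^t(L_r(S_r))$
has norm at most $1$ for $r=2$, by orthogonality, and at most $2$ for $r=\infty$.
By interpolation, $\sum_i\E\|M_i\|_p^p\le2^{p-2}\E\|X\|_p^p\le8^p$. Fix $i$ with
$\E\|M_i\|_p^p\le8^p/t$.

Any two points with the same $i$-th coordinate are at distance at most $1$. Apply
Corollary~\ref{cor:anti} with $Z=\zeta^2$ to the conditional law of $X$ given
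$\xi_i$, and then average over $\xi_i$. This gives
\begin{equation}\label{eq:near}
2\,\E\|(X-M_i,\zeta)\|_p^p-2\lambda\|\zeta\|_p^p\le L^p .
\end{equation}
The $L_p(S_p)$ norms of $(X,\zeta)$ and $(X-M_i,\zeta)$ are bounded in terms of
$p$, and they differ by at most $8t^{-1/p}$. Comparing~\eqref{eq:far}
with~\eqref{eq:near} we conclude that
\[
L^p\ge\frac{2^p}{\lambda}-O(t^{-1/p})=2^{p/2+1}-O(t^{-1/p}),
\]
where the implied constant depends only on $p$, and not on the size of the
matrices.
\end{proof}

\paragraph{Remark.}
The restriction $p\le4$ is needed only for the integral representation in
Corollary~\ref{cor:anti}. By the last part of Proposition~\ref{prop:embed}, the
second statement of that corollary must fail for large $p$. It would be
interesting to know the largest $p$ for which $\alpha_p=2^{1/2+1/p}$, and what
replaces anticommuting matrices as the extremal example beyond it.

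\end{document}
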